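# Static lattice black branes at the Gregory–Laflamme threshold: entropy and a critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, a uniform vacuum black membrane on a hexagonal torus just beyond the Gregory–Laflamme threshold has less entropy than a static doubly periodic black membrane of the same mass. The bifurcation is always transcritical, but its direction depends upon the dimension. The favoured horizons bulge on a triangular lattice in spacetime dimensions 6, 7 and 8, and on a honeycomb in all dimensions from 9 onwards. The corresponding results hold for the body-centred cubic lattice and its higher-dimensional analogues. We reduce the Einstein equations to an equation on the torus using analytic Dirichlet–Neumann operators, apply Crandall–Rabinowitz theory, and determine the sign of the decisive coefficient from exact moment identities. No computer assistance is used.

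## 1. Introduction

Consider the uniform black $p$-brane
$$-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{n+1}+\omega^{-2}|d\mathbf x|^2,\qquad f=1-r^{-n},\tag{1.1}$$
a static vacuum spacetime of dimension $d=n+p+3$. Here $n\ge1$, $d\Omega_{n+1}$ is the metric of the unit sphere $S^{n+1}$, and $\mathbf x$ lies in a torus $\mathbb T=\mathbb R^p/\mathscr L$. We normalise the lattice so that the shortest non-zero vectors of its dual $\mathscr L^\star$ have unit length, and denote the set of these vectors by $\mathscr K$. The smallest wavenumber on the torus is then $\omega$. Gregory and Laflamme [1] found that the brane is unstable when $\omega$ is less than a threshold $k=k(n)$.

In this article we ask whether a static black hole of larger entropy (horizon area) becomes available at the threshold. Call $\mathscr L$ *resonant* if its group $\Gamma$ of orthogonal symmetries acts transitively on $\mathscr K$ and three vectors in $\mathscr K$ have sum zero. The associated pattern is
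$$u(\mathbf x)=\tfrac12\sum_{\mathbf k\in\mathscr K}\cos(\mathbf k\cdot\mathbf x).$$
It satisfies $\overline{u}=0$ and $\overline{u^3}>0$, where the bar denotes the mean over $\mathbb T$. There are three principal examples.

1. For $p=2$ the hexagonal lattice is resonant. The maxima of $u$ form a triangular lattice and its minima form a honeycomb.
2. For $p=3$ the body-centred cubic lattice is resonant.
3. For any $p\geq2$ one may take $\mathscr L^\star$ to be a rescaled irreducible root lattice of type $A$, $D$ or $E$.

Linear instability has been treated rigorously by Hollands and Wald [2] and Collingbourne [3]. Non-uniform strings ($p=1$) were computed by Gubser [4] and Wiseman [5], and Sorkin [6] found numerically that near the threshold they have more entropy than uniform strings only when $d\ge14$. The work closest to ours is that of Dias, Santos and Way [7]. They computed a perturbation series numerically for $n=1$, $p=2$ and found a two-sided hexagonal branch whose triangular half has more entropy than the uniform membrane. They proposed it as an endpoint of the instability and asked what happens in higher dimensions. The formal limit $n\to\infty$ was studied by Rozali and Vincart-Emard [8] and by Licht, Luna and Suzuki [9]; in [9] the triangular half leaves the threshold in the opposite direction. We know of no proof of these entropy comparisons, and of no earlier determination of the dimension at which the direction changes.

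Our approach is taken from the treatment of periodic ferrofluid interfaces by Groves and Horn [10]. They replace nonlinear elliptic problems on the two sides of an interface by analytic Dirichlet–Neumann operators, and use the lattice symmetry to obtain a one-dimensional kernel. In Section 2 we introduce an artificial interface $\{r=R\}$ and do the same for the Einstein equations. The non-compact problem becomes an equation on $\mathbb T$ whose linearisation is a Fourier multiplier, and Section 3 supplies the solutions to be compared with the uniform brane.

**Theorem 1.1.** *Let $n\ge1$ and let $\mathscr L$ be resonant. There exist $\varepsilon>0$, an analytic function $\omega:(-\varepsilon,\varepsilon)\to\mathbb R$ with $\omega(0)=k$, and an analytic family of static vacuum spacetimes, indexed by $s\in(-\varepsilon,\varepsilon)$, which are asymptotic to (1.1) with $\omega=\omega(s)$. Each has a bifurcate Killing horizon with surface gravity $n/2$ and cross-section $S^{n+1}\times\mathbb T$, on which the sphere has radius*
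$$1+\tfrac12s\,u(\mathbf x)+O(s^2).$$

Our main result is proved in Section 4. Let $\mathcal A(s)$ be the horizon area, and let $\mathcal A_{\rm unif}(s)$ be that of the uniform brane with the same ADM mass and the same asymptotic torus.

**Theorem 1.2.** *There are constants $c_1,c_2>0$ and a number $\Xi_n$, depending only upon $n$, such that*
$$\omega(s)=k-c_1\Xi_ns+O(s^2),\qquad \frac{\mathcal A(s)}{\mathcal A_{\rm unif}(s)}=1+c_2\Xi_ns^3+O(s^4),\tag{1.2}$$
*and*
$$\Xi_n>0\quad\text{for }n=1,2,3,\qquad\qquad\Xi_n<0\quad\text{for all }n\ge4.$$
*In particular, the following statements hold.*

1. *The bifurcation is transcritical in every dimension.*
2. *On a fixed torus with resonant lattice, for each mass slightly below the Gregory–Laflamme mass there is a static vacuum black brane with more entropy than the uniform brane of that mass. It also has less free energy than the uniform brane of the same temperature.*
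3. *These favoured branes bulge at the maxima of $u$ if $n\le3$ and at its minima if $n\ge4$. For hexagonal membranes the bulges form a triangular lattice if $d\le8$ and a honeycomb if $d\ge9$.*

These results are local and concern static solutions. We make no claim about dynamical stability or global maximality of the entropy.

## 2. Mathematical formulation

### (a) The physical problem

Throughout we write
$$m=n+1,\qquad N=n+2,\qquad D=r\partial_r,\qquad\sigma=\frac{Df}{f}=\frac n{r^n-1}.$$
A static metric $-a^2dt^2+\hat g$ is vacuum exactly when $a^2d\tau^2+\hat g$ is Ricci-flat. The Riemannian counterpart of (1.1) is
$$g_\omega=g_0+\omega^{-2}|d\mathbf x|^2,\qquad g_0=f\,d\tau^2+f^{-1}dr^2+r^2d\Omega_m.$$
When $\tau$ has period $4\pi/n$, the metric $g_0$ is complete and analytic on $\mathcal M_0=\mathbb R^2\times S^m$, the horizon $\{r=1\}$ lying over the origin of $\mathbb R^2$. We seek Ricci-flat metrics $g=g_\omega+h$ on $\mathcal M=\mathcal M_0\times\mathbb T$.

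*All tensors are assumed invariant under $O(2)\times O(m+1)$.* In the natural orthonormal frame of $g_\omega$, the non-zero components of $h$ are $T$ (in the $\tau$ direction), $X$ (in the $r$ direction), $Y$ (in each sphere direction), $h_{ri}$ and $h_{ij}$, where $i,j$ refer to $\mathbb T$. For $r>1$ we thus regard $h$ as a function of $(r,\mathbf x)$ with values in a Euclidean space $\mathbb V$, and we identify tensors for different $\omega$ through these components. We use the inner product
$$(h,j)=\int_1^\infty\overline{h\cdot j}\;r^m\,dr,\qquad\|h\|^2=(h,h).$$

Following Headrick, Kitchen and Wiseman [11], we solve the Einstein–DeTurck equation
$$\mathcal E(\omega,h):=2\operatorname{Ric}(g)-\mathcal L_Wg=0,\qquad W^a=g^{bc}\big(\Gamma^a_{bc}(g)-\Gamma^a_{bc}(g_\omega)\big).\tag{2.1}$$
With $\nabla$ and $\mathrm{Rm}$ referring to $g_\omega$, and $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$, one has [12, Lemma 2.1]
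$$\mathcal E(\omega,h)=-g^{ab}\nabla_a\nabla_bh-2\mathring Rh+\mathrm{Rm}*h*h+\nabla h*\nabla h,\tag{2.2}$$
where $*$ denotes contractions with coefficients analytic in $h$. The linearisation at $h=0$ is $L-\omega^2\Delta_{\mathbf x}$, where $L=\nabla^*\nabla-2\mathring R$ involves only derivatives along $\mathcal M_0$. In components,
$$L=-r^{-2}(fD^2+nD)+\mathcal P(r).\tag{2.3}$$
The matrix $\mathcal P$ is symmetric, and $r^2\mathcal P$ is an analytic function of $r^{-n}\in[0,1)$. Its limit $\mathcal P_\infty$ as $r\to\infty$ is non-negative, because the curvature is $O(r^{-N})$.

### (b) The Gregory–Laflamme mode

In this subsection tensors are independent of $\mathbf x$. The negative mode of $L$ and its relation to the threshold are well known [13, 14] (see also [15]), but we need precise information about its shape.

The operator $L$ preserves four classes of tensors: those with only the components $h_{ij}$, those with only the components $h_{ri}$, functions times $g_0$, and traceless tensors tangent to $\mathcal M_0$. On the first three it equals $\nabla^*\nabla$. On the fourth we write
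$$Y=-y,\qquad T=\tfrac12(my+U),\qquad X=\tfrac12(my-U).$$
For smooth tensors, $y$ and $U$ are smooth functions of $r\in[1,\infty)$ with $U(1)=0$. The sectional curvatures of $g_0$ are $\frac12nm\,r^{-N}$ on the $(\tau,r)$-plane, $r^{-N}$ on planes tangent to the sphere and $-\frac12n\,r^{-N}$ on mixed planes. The quadratic form $Q$ of $L$ is therefore given on the fourth class by
$$\begin{aligned}2Q(h)=\int_1^\infty r^nf\Big[&m(n+3)(Dy)^2+(DU)^2+\sigma^2U^2\\&+m\big((n+3)y-U\big)^2-m\sigma\big((n+3)^2y^2-U^2\big)\Big]\frac{dr}r,\end{aligned}\tag{2.4}$$
while $2\|h\|^2=\int_1^\infty r^N\big(m(n+3)y^2+U^2\big)\,dr/r$. In particular, $Lh=-\lambda h$ implies that
$$fD^2y+nDy=\big(\lambda r^2+(n+3)f(1-\sigma)\big)y-fU.\tag{2.5}$$

Next consider a metric $a^2d\tau^2+d\varsigma^2+b^2d\Omega_m$. Let a dot denote $d/d\varsigma$, and put $\nu=a/\dot b$ and $\mu=b^n(1-\dot b^2)$. The standard warped-product formulae for the Einstein tensor and scalar curvature read
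$$\mathrm{Ein}^\tau_\tau=-\frac{m\dot\mu}{2b^m\dot b},\qquad\mathrm{Ein}^\varsigma_\varsigma-\mathrm{Ein}^\tau_\tau=\frac{m\dot b\dot\nu}{b\nu},\qquad ab^m\,\mathrm{Scal}=m\nu\dot\mu-2\frac{d}{d\varsigma}(\dot ab^m).\tag{2.6}$$
Let $h$ belong to the fourth class, and set
$$q=-Dy,\qquad v=q-Ny,\qquad\zeta=T+v.$$
For the metric $g_0e^{\epsilon h}$ one finds that
$$\nu=\frac{e^{\epsilon Ny/2}}{1+\frac12\epsilon q},\qquad\mu=r^ne^{-\epsilon ny/2}\Big(1-fe^{-\epsilon(X+y)}\big(1+\tfrac12\epsilon q\big)^2\Big).$$
Hence $\nu=1+\epsilon\nu_1+\epsilon^2\nu_2+\cdots$ and $\mu=1+\epsilon\mu_1+\epsilon^2\mu_2+\cdots$, where
$$\begin{aligned}\nu_1&=-\tfrac12v,&\mu_1&=-\tfrac12ny-r^nf\zeta,\\\nu_2&=\tfrac18(v^2+q^2),&\mu_2&=\tfrac18n^2y^2+r^nf\big(\tfrac12ny\zeta-\tfrac12\zeta^2+\tfrac14q^2\big).\end{aligned}\tag{2.7}$$

**Lemma 2.1.** *If $h$ is a smooth, divergence-free tensor of the fourth class with $Lh=-\lambda h$, then*
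$$DU=m(y-v)-(m+\sigma)U,\qquad Dv=-\frac{\lambda r^2}{mf}U,\qquad D\mu_1=\frac\lambda mr^NT,\tag{2.8}$$
*and $v(1)=(1-\lambda/n)y(1)$.*

*Proof.* The divergence condition is $DX=\frac12\sigma U-m(X+y)$, which is the first equation. Since $h$ is traceless and divergence-free, the linearised Einstein tensor is $\frac12Lh=-\frac12\lambda h$. Linearising the first two formulae in (2.6) gives the other two equations. The last assertion is (2.5) at $r=1$, where $f\sigma=n$. ∎

**Lemma 2.2.** *The bottom of the $L^2$-spectrum of $L$ is a simple eigenvalue $-k^2$, and $K:=k^2/n$ satisfies*
$$\frac{n+4}{n+6}\le K<1.$$
*Its eigentensor $H$ belongs to the fourth class and is divergence-free. It is $O(e^{-k'r})$, together with all derivatives, for each $k'<k$. With the normalisation $y(1)=1$, the functions $y$, $U$, $v$ and $X$ are positive for $r>1$.*

*Proof.* The curvature decays, so the essential spectrum lies in $[0,\infty)$. The choice $y=r^{-n-3}$, $U=0$ in (2.4) gives $Q(h)/\|h\|^2=-n(n+4)/(n+6)$. The bottom of the spectrum is therefore an eigenvalue satisfying the stated lower bound on $K$, and its eigentensors belong to the fourth class. Their decay follows from (2.3). Their divergence $\xi$ satisfies $\nabla^*\nabla\xi=-k^2\xi$ and hence vanishes.

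The only term in (2.4) which couples $y$ and $U$ is a negative multiple of $yU$. If $(y,U)$ minimises the Rayleigh quotient, then so does $(|y|,|U|)$. By the strong maximum principle, each of $|y|$ and $|U|$ is either positive for $r>1$ or identically zero, and the Euler–Lagrange equations show that neither can vanish identically without the other. Equality of the two quotients then gives $yU>0$. Since no eigentensor has a zero of $y$ in $r>1$, the eigenvalue is simple. The maximum principle for (2.5), regarded as an equation on $\mathcal M_0$, also gives $y(1)\neq0$.

By (2.8), $v$ decreases to zero, so that $v>0$ and $K=1-v(1)<1$. Finally, the divergence condition may be written as
$$D(fr^mX)=m\big(\tfrac12\sigma-1\big)fr^my.$$
Since $\sigma$ decreases from $\infty$ to $0$, the function $fr^mX$ first increases from zero and then decreases to zero. ∎

We take this as the definition of the threshold $k$.

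**Lemma 2.3.** *If $h$ is smooth, $Lh=0$, and $h$ and $Dh$ tend to zero at infinity, then $h=0$.*

*Proof.* The parts of $h$ in the first three classes, and the divergence of the fourth part, are annihilated by $\nabla^*\nabla$. Their squared norms are subharmonic and tend to zero, so they vanish. Lemma 2.1 with $\lambda=0$ shows that $v$ is constant, hence zero, and that $y(1)=0$. It follows that $y=0$ and $D(fr^mU)=0$, so that $U=0$. ∎

### (c) Dirichlet–Neumann formalism

Divide $\mathcal M$ into the interior region $\Omega=\{r<R\}$ and the exterior region $\Omega'=\{r>R\}$. Given $\Phi:\mathbb T\to\mathbb V$, solve the nonlinear boundary-value problems
$$\mathcal E(\omega,h)=0\ \text{ in }\Omega,\qquad\mathcal E(\omega,h')=0\ \text{ in }\Omega',\qquad h=h'=\Phi\ \text{ at }r=R,\tag{2.9}$$
with $h'$ decaying at infinity, and define
$$G(\omega,\Phi)=\partial_rh|_{r=R},\qquad G'(\omega,\Phi)=-\partial_rh'|_{r=R}.$$
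The two solutions join to form a solution of (2.1) when
$$\mathcal G(\omega,\Phi):=G(\omega,\Phi)+G'(\omega,\Phi)=0.\tag{2.10}$$

Fix an integer $\ell>\frac12d+4$ and put $\delta=n-\frac14$, so that $n/2<\delta<n$. In $\Omega$ we work in the Sobolev space $H^\ell(\Omega)$. In $\Omega'$ we use the spaces $E^j_\beta$ with norms
$$\|r^\beta\overline h\|_{H^j(\log R,\infty)}+\|e^{kr/2}(h-\overline h)\|_{H^j((R,\infty)\times\mathbb T)},$$
in which the first term is computed in the variable $\log r$ and the second in the variables $(r,\mathbf x)$. Elements of $E^\ell_\delta$ satisfy $\nabla^jh=O(r^{-\delta-j})$ for $j\le2$.

**Theorem 2.4.** *The radius $R$ can be chosen so that, for $(\omega,\Phi)$ near $(k,0)$ in $\mathbb R\times H^{\ell-1/2}(\mathbb T;\mathbb V)$, problem (2.9) has a unique small solution $(h,h')\in H^\ell(\Omega)\times E^\ell_\delta$. This solution depends analytically upon $(\omega,\Phi)$. In particular, $G$ and $G'$ are analytic with values in $H^{\ell-3/2}(\mathbb T;\mathbb V)$.*

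### (d) Analyticity of the Dirichlet–Neumann operators

*Proof of Theorem 2.4.* The map $\mathcal E$ is analytic from a neighbourhood of $(k,0)$ in $\mathbb R\times H^\ell(\Omega)$ to $H^{\ell-2}(\Omega)$, because the latter space is a Banach algebra.

In $\Omega'$, multiplication is bounded $E^j_\beta\times E^j_{\beta'}\to E^j_{\beta+\beta'}$ for $j\geq\ell-2$ and $\beta,\beta'\ge0$. Indeed, the weights add for a product of two means, a mean times a mean-free function is mean-free, and a product of two mean-free functions decays at twice the required exponential rate. The operators $\partial_r$, $\partial_{x_i}$ and $r^{-1}$ map $E^j_\beta$ into $E^{j-1}_{\beta+1}$. By (2.2), each component of $\mathcal E$ is a sum of terms of the types
$$\partial^2h,\qquad\partial h\,\partial h,\qquad r^{-1}\partial h,\qquad r^{-2}h,$$
where $\partial$ is $\partial_r$ or $\omega\partial_{x_i}$, with coefficients analytic in $h$ and $r^{-n}$. Hence $\mathcal E$ is analytic from a neighbourhood of $(k,0)$ in $\mathbb R\times E^\ell_\delta$ to $E^{\ell-2}_{\delta+2}$.

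By the analytic implicit-function theorem [16, Chapter 4], it remains to show that the Dirichlet problem for $L-k^2\Delta_{\mathbf x}$ defines an isomorphism in each region.

In $\Omega'$ the mean and mean-free parts decouple. After conjugation with the weights, they are governed by
$$-(D-\delta)^2-n(D-\delta)+\mathcal P_\infty\qquad\text{and}\qquad-(\partial_r-\tfrac12k)^2-k^2\Delta_{\mathbf x},$$
up to remainders of operator norm $O(R^{-1})$. On functions $w$ vanishing at $r=R$, the quadratic forms of these operators are bounded below by
$$\int\big(|Dw|^2+\delta(n-\delta)|w|^2\big)\frac{dr}r\qquad\text{and}\qquad\iint\big(|\partial_rw|^2+\tfrac34k^2|\nabla_{\mathbf x}w|^2\big)\,dr\,d\mathbf x.$$
Both Dirichlet problems are isomorphisms by the Lax–Milgram lemma and elliptic regularity. The bounds on their inverses are independent of $R$ by translation invariance, so the remainders can be absorbed for all large $R$.

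In $\Omega$ the problem is Fredholm of index zero, and we examine its kernel one Fourier mode at a time. For $|\mathbf k|\ge1$ the form $Q+k^2|\mathbf k|^2\|\cdot\|^2$ is non-negative on $\mathcal M_0$. A kernel element, extended by zero, would minimise this form and therefore solve the differential equation on all of $\mathcal M_0$, so it vanishes. For $\mathbf k=0$, each Dirichlet eigenvalue of $L$ on $\{r<R\}$ is a strictly decreasing function of $R$, by the minimax principle and unique continuation. Zero is therefore an eigenvalue for at most countably many $R$, and we choose a large $R$ outside this set. ∎

## 3. Existence theory

We use the analytic Crandall–Rabinowitz theorem in the following form [16, Theorem 8.3.1].

**Theorem 3.1.** *Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\mathcal F$ be an analytic map from a neighbourhood of $(\lambda_0,0)$ in $\mathbb R\times\mathcal X$ to $\mathcal Y$ with $\mathcal F(\lambda,0)=0$. Assume that $L_0=\mathrm d_2\mathcal F[\lambda_0,0]$ is Fredholm of index zero, that its kernel is spanned by $w_0\neq0$, and that $\mathrm d_1\mathrm d_2\mathcal F[\lambda_0,0](1,w_0)$ is not in its range. Then there are analytic functions $\lambda(s)$, $w(s)$, defined for small $|s|$, with $\lambda(0)=\lambda_0$, $w(0)=w_0$ and $\mathcal F(\lambda(s),sw(s))=0$.*

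The operator $\mathrm d_2\mathcal G[\omega,0]$ multiplies the Fourier coefficient with index $\mathbf k$ by a matrix $\Lambda(\omega|\mathbf k|)$. Given $\phi\in\mathbb V$, let $h_\phi$ be the continuous, decaying solution of $(L+\kappa^2)h=0$ on $\{r\ne R\}$ with $h_\phi(R)=\phi$, where $\kappa=\omega|\mathbf k|$. For $\mathbf k\neq0$, Green's formula gives
$$R^mf(R)\,\Lambda(\kappa)\phi\cdot\phi'=Q(h_\phi,h_{\phi'})+\kappa^2(h_\phi,h_{\phi'}).\tag{3.1}$$

**Lemma 3.2.** *The operator $L_0=\mathrm d_2\mathcal G[k,0]:H^{\ell-1/2}\to H^{\ell-3/2}$ has kernel spanned by the real and imaginary parts of $H(R)e^{i\mathbf k\cdot\mathbf x}$, $\mathbf k\in\mathscr K$. Its range is the $L^2$-orthogonal complement of its kernel.*

*Proof.* If $\Lambda(0)\phi=0$, then $h_\phi$ solves $Lh=0$ on all of $\mathcal M_0$, and $\phi=0$ by Lemma 2.3. By (3.1) and Lemma 2.2, the matrix $\Lambda(k|\mathbf k|)$ is symmetric for $\mathbf k\ne0$. It is positive definite for $|\mathbf k|>1$, and it is non-negative with kernel spanned by $H(R)$ for $|\mathbf k|=1$. For large $\kappa$, the one-dimensional trace inequality gives
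$$Q(h_\phi)+\kappa^2\|h_\phi\|^2\ge\|\nabla h_\phi\|^2+\tfrac12\kappa^2\|h_\phi\|^2\gtrsim\kappa|\phi|^2.$$
Thus $|\Lambda(k|\mathbf k|)^{-1}|\lesssim|\mathbf k|^{-1}$ for $|\mathbf k|>1$, and the result follows by Fourier series. ∎

The group $\Gamma$ acts on $\mathcal M$ by isometries of $g_\omega$, and $\mathcal G$ is equivariant by the uniqueness in Theorem 2.4. We restrict to $\Gamma$-invariant elements. Since $\Gamma$ acts trivially on $H(R)$ and transitively on $\mathscr K$, the restriction of $L_0$ is Fredholm of index zero with kernel spanned by $w_0=-uH(R)$.

**Lemma 3.3.** *The element $\mathrm d_1\mathrm d_2\mathcal G[k,0](1,w_0)$ is not in the range of $L_0$.*

*Proof.* Take $\phi=\phi'=H(R)$ in (3.1) and differentiate at $\kappa=k$, where $h_\phi=H$. The terms containing $\partial_\kappa h_\phi$ vanish because $(L+k^2)H=0$, so that
$$R^mf(R)\,\Lambda'(k)\phi\cdot\phi=2k\|H\|^2\ne0.$$
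The element in question is therefore not orthogonal to $w_0$. ∎

*Proof of Theorem 1.1.* Theorem 3.1 yields an analytic curve $(\omega(s),\Phi(s))$ of solutions to (2.10). The corresponding solutions of (2.9) join to form a $C^{1,1}$ solution $h(s)$ of (2.1). It is smooth by Schauder theory and real analytic by Morrey's theorem [17]. Let $E$ be the closed subspace of $H^\ell(\Omega)\times E^\ell_\delta$ whose elements are locally of class $H^\ell$ across the interface. Then $h(s)$ is analytic in $E$, and
$$h(s)=sh_1+O(s^2),\qquad h_1=-uH.\tag{3.2}$$

To show that $W=0$ we use the argument of Figueras, Lucietti and Wiseman [18]. The Bianchi identity applied to (2.1) gives $\Delta_gW+\operatorname{Ric}(W)=0$, whence
$$\Delta_g|W|^2+W(|W|^2)=2|\nabla^gW|^2\ge0.$$
Since $W\to0$ at infinity, the strong maximum principle shows that $W=0$. Thus $g$ is Ricci-flat.

By $O(2)$-invariance, $g=a^2d\tau^2+\hat g$ with $a$ and $\hat g$ independent of $\tau$, and $-a^2dt^2+\hat g$ is the required spacetime. In Cartesian coordinates $(\xi_1,\xi_2)$ on $\mathbb R^2$, the metric $g$ is built from $d\xi_1^2+d\xi_2^2$, $d|\xi|^2$ and the coordinate differentials of $S^m\times\mathbb T$, with coefficients analytic in $|\xi|^2$. Replacing $\xi_2$ by $i\xi_2$ extends the spacetime across a bifurcate Killing horizon, whose surface gravity $n/2$ is fixed by the period of $\tau$. The formula for the horizon radius follows from (3.2) and $y(1)=1$. ∎

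## 4. The bifurcating solution branches

### (a) The action

We compute the coefficients in (1.2) from the action, as Kol and Sorkin [19] did for black strings. Let
$$\mathcal A_0=|S^m||\mathbb T|\omega^{-p},\qquad M_0=\frac{m\mathcal A_0}{16\pi}$$
be the area and mass of (1.1). For small $h\in E$ define
$$\mathcal S(\omega,h)=\frac n{4\pi\mathcal A_0}\int_{\mathcal M}\Big(\mathrm{Scal}(g)\,dV_g-(\nabla^a\nabla^bh_{ab}-\Delta\operatorname{tr}h)\,dV_{g_\omega}\Big).$$
The integrand is at least quadratic in $h$ and is $O(r^{-2\delta-2})$. Because $2\delta>n$, the functional is analytic and the boundary terms in its first variation vanish. Each Ricci-flat metric is therefore a critical point.

We also define $S(\epsilon)=\int_1^\infty\mathrm{Scal}(g_0e^{\epsilon H})\,r^m\,dr$. Let $S_3$ be the coefficient of $\epsilon^3$ in its Taylor series, and put
$$\Xi_n=\frac{16S_3}{mk^2}.$$

**Lemma 4.1.** *Formulae (1.2) hold with*
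$$c_1=\frac{3mk\,\overline{u^3}}{16\|H\|^2\,\overline{u^2}},\qquad c_2=\frac{mk^2\,\overline{u^3}}{32n}.$$
*The free energy $F=M-n\mathcal A/(16\pi)$, where $M$ is the ADM mass, is related to that of (1.1) by $F/F_0=1-nc_2\Xi_ns^3+O(s^4)$.*

*Proof.* Write $\mathcal S=\mathcal S_2(\omega;h,h)+\mathcal S_3(\omega;h,h,h)+O(\|h\|_E^4)$ with symmetric multilinear forms. The tensor $h_1$ is traceless and divergence-free, so that
$$\mathcal S_2(\omega;h_1,j)=\tfrac14(k^2-\omega^2)(h_1,j),\qquad j\in E.\tag{4.1}$$
Consequently $\mathcal C:=\mathcal S_3(k;h_1,h_1,h_1)$ is the coefficient of $\epsilon^3$ in $\mathcal S(k,\cdot)$ along any analytic curve of the form $\epsilon h_1+O(\epsilon^2)$.

We choose the curve of metrics $g_0e^{-\epsilon uH}+k^{-2}|d\mathbf x|^2$. Since $H$ is traceless, the volume form is independent of $\epsilon$, and the projection onto $\mathbb T$ is a Riemannian submersion with minimal fibres and integrable horizontal distribution. The scalar curvature is thus that of the fibre minus the squared norm $\frac14\epsilon^2k^2|\nabla_{\mathbf x}u|^2|H|^2$ of its second fundamental form [20, Chapter 9]. The subtracted divergence in $\mathcal S$ integrates to zero by exponential decay. It follows that
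$$\mathcal C=-S_3\overline{u^3}.$$

Testing the criticality of $h(s)$ against $h_1$, and using (4.1), gives $k\omega'(0)\|h_1\|^2=3\mathcal C$. This is the first formula in (1.2). Testing against $h(s)$ itself gives $2\mathcal S_2+3\mathcal S_3=O(s^4)$ along the branch, so that
$$\mathcal S(\omega(s),h(s))=-\tfrac12\mathcal Cs^3+O(s^4)=nc_2\Xi_ns^3+O(s^4).\tag{4.2}$$

On a solution only the divergence term contributes to $\mathcal S$. Its flux at infinity may be computed with the flat metric, the error being $O(r^{n-2\delta})$. The spatial components give the ADM integral $16\pi(M-M_0)$, and the remaining term is $-\lim\oint\partial_r(a^2-f)$. The lapse $a$ is $\hat g$-harmonic with normal derivative $n/2$ at the horizon, so that $\lim\oint\partial_r(a^2)=n\mathcal A$. Hence
$$\mathcal S=\frac{n(\mathcal A-\mathcal A_0)-16\pi(M-M_0)}{\mathcal A_0}=n\Big(\frac{\mathcal A}{\mathcal A_0}-1\Big)-m\Big(\frac M{M_0}-1\Big)=1-\frac F{F_0}.\tag{4.3}$$

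Since $\overline u=0$ we have $\mathcal A/\mathcal A_0=1+O(s^2)$, and (4.3) then shows that $M/M_0=1+O(s^2)$. The uniform brane of mass $M$ has area $\mathcal A_0(M/M_0)^{m/n}$. Therefore $\mathcal A/\mathcal A_{\rm unif}=1+\mathcal S/n+O(s^4)$, and (4.2) completes the proof. ∎

### (b) The cubic coefficient

From now on $y,U,v$ are the functions associated with $H$. Define
$$z=\frac vy,\qquad\theta=\frac Uy,\qquad\chi=\frac{k^2r^2\theta}{mf}.$$
By Lemmas 2.1 and 2.2,
$$Dz=z(z+N)-\chi,\qquad D\theta=m(1-z)+\theta(1+z-\sigma),\tag{4.4}$$
with $z(1)=1-K$, $\theta(1)=0$, and
$$z>0,\qquad0<\theta<m\qquad(r>1).$$
The last inequality expresses the positivity of $X$. We write
$$\langle\psi\rangle=\int_1^\infty\psi\,r^Ny^3\,\frac{dr}r.$$
The weight satisfies $D(r^Ny^3)=-(2N+3z)r^Ny^3$, and in particular $r^Ny^3\le r^{-2N}$.

For a polynomial $\psi$ of degree at most three in $(z,\theta)$, the function $\psi y^3$ decays exponentially, so that
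$$\langle(2N+3z)\psi-D\psi\rangle=\psi|_{r=1}.$$
Taking $\psi=1,z,z^2,\theta,\theta^2,\theta^3,z\theta$ and using (4.4), we obtain
$$\langle2N+3z\rangle=1,\tag{4.5a}$$
$$\langle Nz+2z^2+\chi\rangle=1-K,\tag{4.5b}$$
$$\langle z^3+2z\chi\rangle=(1-K)^2,\tag{4.5c}$$
$$\langle\theta(2n+3+2z+\sigma)-m(1-z)\rangle=0,\tag{4.5d}$$
$$\langle\theta^2(2m+z+2\sigma)-2m\theta(1-z)\rangle=0,\tag{4.5e}$$
$$\langle\theta^3(2n+1+3\sigma)-3m\theta^2(1-z)\rangle=0,\tag{4.5f}$$
$$\langle z\theta(m+z+\sigma)+\chi\theta-mz(1-z)\rangle=0.\tag{4.5g}$$

**Lemma 4.2.** *The coefficient $\Xi_n$ is given by*
$$\begin{aligned}\Xi_n={}&-\frac{n-1}2+\frac1N+\frac{n-1}{3K}+\frac{3n^2+11n+4}{2N}\langle z\rangle+2\langle z^2\rangle\\&+\frac1m\Big\langle\theta\big(-(n+3)+2\theta+(\theta+2z)^2\big)\Big\rangle.\end{aligned}\tag{4.6}$$

*Proof.* For the metric $g_0e^{\epsilon H}$ we have $ab^m\,d\varsigma=r^m\,dr$. At the horizon $\dot a=n/2$, $b=e^{-\epsilon/2}$ and $\mu=b^n$, while $2\dot ab^m\to n$ and $\mu\to1$ at infinity. Integrating the third formula in (2.6) therefore gives
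$$S(\epsilon)=n(e^{-m\epsilon/2}-1)+m(1-e^{-n\epsilon/2})+m\int_1^\infty(\nu-1)D\mu\,\frac{dr}r,$$
so that
$$S_3=-\frac{mn(2n+1)}{48}+m\int_1^\infty(\nu_1D\mu_2+\nu_2D\mu_1)\frac{dr}r.$$
Integrate the term $\nu_1D\mu_2$ by parts, noting that $\nu_1(1)=-\frac12(1-K)$ and $\mu_2(1)=\frac18n^2$. Using (2.8), we find that
$$S_3=-\frac{mn}{48}(3k^2-n+1)+k^2\int_1^\infty\Big(r^N\nu_2T-\frac{r^2U\mu_2}{2f}\Big)\frac{dr}r.$$
Now substitute (2.7), together with $q=(N+z)y$, $T=\frac12(m+\theta)y$ and $\zeta=\frac12(m+\theta+2z)y$. The integral becomes $\frac1{16}\langle J\rangle$, where
$$J=(N+z)^2(m-\theta)+z^2(m+\theta)+\theta(m+\theta+2z)(1-n+\theta+2z)-n\sigma\theta.$$
Adding $n$ times (4.5d) yields
$$\langle J\rangle=m\big\langle n^2+3n+4+(3n+4)z+2z^2\big\rangle+\big\langle\theta\big(-(n+3)+2\theta+(\theta+2z)^2\big)\big\rangle.$$
Finally, $\Xi_n=\langle J\rangle/m-n+(n-1)/(3K)$, and eliminating $\langle1\rangle$ by means of (4.5a) gives (4.6). ∎

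### (c) Estimates for the threshold

**Lemma 4.3.** *If $n\le4$, then $\theta\le\frac14m(r^2-1)$ and $\langle\theta\rangle\le1/(8N)$.*

*Proof.* By (4.4) and $\theta<m$, we have $D\theta\le m+(1-\sigma)\theta$. For $n\le4$ we also have $\sigma\ge4/(r^4-1)$, so that $\theta_+=\frac14m(r^2-1)$ satisfies
$$D\theta_+-m-(1-\sigma)\theta_+\ge\frac m4\Big(r^2-3+\frac4{r^2+1}\Big)=\frac{m(r^2-1)^2}{4(r^2+1)}\geq0.$$
The function $fr^{-1}(\theta-\theta_+)$ is therefore non-increasing, and it vanishes at $r=1$. The second bound follows by integrating against $r^{-2N}dr/r$. ∎

**Lemma 4.4.** *One has $K\le0.86$ for $n=3$, $K>0.85$ for $n=4$, and $K>0.86$ for $n=5$.*

All terminating decimals below are exact unless followed by dots.

*Proof.* Let $n=3$. Equation (2.5) may be written as
$$k^2r^2=3(1-z)+f\big(1+\theta+10z+z^2-Dz\big).$$
Suppose that $K>0.86$. Since $1+\theta\le r^2$ by Lemma 4.3, it follows that
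$$fDz<B(r,z):=3(1-z)+f(r^2+10z+z^2)-2.58\,r^2.\tag{4.7}$$
Put $\rho=r-1$ and $z_+=0.14+0.4\rho$. Using $f=\rho(3+3\rho+\rho^2)/r^3$, we find that
$$\begin{aligned}fDz_+-B(r,z_+)&\ge6.36\rho+2.58\rho^2-f\,(2.02+5.712\rho+1.16\rho^2)\\&=\frac{\rho}{r^3}\big(0.3-1.536\rho+4.184\rho^2+4.908\rho^3+1.42\rho^4\big).\end{aligned}$$
This is non-negative because $1.536^2<4\times0.3\times4.184$. Since $z(1)<z_+(1)$, inequality (4.7) excludes a first point of contact, and $0<z<z_+$ everywhere. But then (4.7) gives $fDz\le-1.42r^2+O(r)$, which contradicts $z>0$.

For the lower bounds insert $y=r^{-\alpha}$, $U=cfr^{-\beta}$ into (2.4). In terms of
$$I_j(\gamma)=\int_1^\infty f^jr^{-\gamma}\frac{dr}r=\frac{j!\,n^j}{\gamma(\gamma+n)\cdots(\gamma+jn)},$$
one obtains
$$\begin{aligned}2Q={}&m(n+3)\big[(\alpha^2+n+3)I_1(2\alpha-n)-n(n+3)I_0(2\alpha)\big]\\&-2cm(n+3)I_2(\alpha+\beta-n)\\&+c^2\big[2n^2I_1-n(2\beta+3n-1)I_2+((\beta+n)^2+1)I_3\big](2\beta-n),\\2\|h\|^2={}&m(n+3)I_0(2\alpha-N)+c^2I_2(2\beta-N).\end{aligned}$$
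For $n=4$ take $(\alpha,\beta,c)=(\frac{19}3,5,\frac23)$. Then
$$2Q=-\tfrac{4270}{247}-\tfrac{5040}{4301}+\tfrac{256}{567}<-18,\qquad2\|h\|^2=\tfrac{21}4+\tfrac1{27}<5.29,$$
so that $k^2>3.4$. For $n=5$ take $(\alpha,\beta,c)=(\frac{15}2,6,\frac23)$. Then
$$2Q=-25.2-1.507\ldots+0.594\ldots<-26.1,\qquad2\|h\|^2=6+\tfrac4{135}<6.03,$$
so that $k^2>4.3$. ∎

### (d) The sign of the cubic coefficient

*Proof of Theorem 1.2.* We distinguish four cases.

**The cases $n=1,2$.** Discard the non-negative averages in (4.6), and use $K<1$ and Lemma 4.3. This gives
$$\Xi_1\ge\tfrac13-\tfrac1{12}>0,\qquad\Xi_2\ge-\tfrac14+\tfrac13-\tfrac5{96}>0.$$

**The case $n=3$.** Lemma 4.3 and the inequality $r^2+r+1\ge3r$ show that
$$\chi\le\frac{3K}4\,\frac{r^5(r^2-1)}{r^3-1}\le\frac K4(r^5+r^4),\qquad\text{whence}\qquad\langle\chi\rangle\le\frac{11K}{120}.$$
By (4.5g) we have $\langle z^2\rangle\le\langle z\rangle$. Together with (4.5b), this yields
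$$\tfrac{32}5\langle z\rangle+2\langle z^2\rangle\ge\tfrac65\langle5z+2z^2\rangle\ge\tfrac65\big(1-\tfrac{131}{120}K\big).$$
Since $\frac32\langle\theta\rangle\le\frac3{80}$, formula (4.6) gives
$$\Xi_3\ge\frac{29}{80}+\frac2{3K}-1.31K.$$
The right-hand side decreases with $K$ and equals $0.011\ldots$ at $K=0.86$. Hence $\Xi_3>0$.

**The case $n=4$.** Here
$$\Xi_4=-\frac43+\frac1K+\Big\langle8z+2z^2+\tfrac15\theta\big(-7+2\theta+(\theta+2z)^2\big)\Big\rangle.$$
Write (4.5a), (4.5b), (4.5c), (4.5d) and (4.5f) in the form 'left-hand side minus right-hand side equals zero'. Add them to $\Xi_4$ with the respective multipliers $\frac1{10}$, $-\frac{19}{12}$, $-\frac45$, $\frac6{25}$ and $-\frac1{45}$. The result is
$$\Xi_4=C(K)+\tfrac15\big\langle P_1+zP_2-\tfrac13\sigma\theta^3-\tfrac{35}6z^2\big\rangle,$$
where
$$\begin{aligned}C(K)&=-\tfrac43+\tfrac1K+\tfrac{19}{12}(1-K)-\tfrac1{10}+\tfrac45(1-K)^2,\\P_1&=\theta\big(\tfrac65\sigma+\tfrac{31}5+\tfrac{11}3\theta\big)-\tfrac{95}{12}\chi,\\P_2&=\tfrac{12}5\theta+\tfrac73\theta^2+4\theta z-4z^2-8\chi.\end{aligned}$$
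The function $C$ decreases on $(0,1)$, and $C(0.85)=-\frac8{51}+0.1555<0$. It therefore suffices to show that $P_1,P_2\le0$.

For $n=4$ one has
$$5\chi=K\theta\Big(\sigma+4r^2+\frac4{r^2+1}\Big),\qquad\theta\le\tfrac54(r^2-1).$$
Since $\frac{19}{12}K>\frac43$, we find that
$$-\frac{P_1}\theta\ge\frac34(r^2+1)+\frac{16}{3(r^2+1)}-\frac34-\frac{97}{60}\ge4-\frac34-\frac{97}{60}>0.$$
Furthermore $4\theta z-4z^2\le\theta^2$ and $8\chi\ge\frac{32}5Kr^2\theta\ge5r^2\theta\ge5\theta+4\theta^2$, so that $P_2\le0$. Hence $\Xi_4<0$.

**The cases $n\ge5$.** Identities (4.5e) and (4.5f) give $\langle\theta^2\rangle\le\langle\theta\rangle$ and $\langle\theta^3\rangle\le2\langle\theta^2\rangle$, so that
$$\langle\theta^3+2\theta^2-(n+3)\theta\rangle\le0.$$
Identity (4.5g) and the bound $\theta<m$ give
$$2\langle z^2\rangle+\frac4m\langle\theta^2z+\theta z^2\rangle\le4\langle z\rangle,$$
and $\langle z\rangle\le(1-K)/N$ by (4.5b). Because $(3n^2+11n+4)/(2N)+4\le2N$ for $n\ge4$, we conclude from (4.6) that
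$$\Xi_n\le-\frac{n-1}2+\frac1N+\frac{n-1}{3K}+2(1-K).$$
For $n=5$, Lemma 4.4 gives $\Xi_5\le-2+\frac17+\frac{200}{129}+0.28<0$. For $n\ge6$, Lemma 2.2 gives $K\ge\frac56$, so that
$$\Xi_n\le-\frac{n-1}{10}+\frac18+\frac13\le-\frac1{24}.$$

The signs of $\Xi_n$ are now established, and statement 1 follows from (1.2). When the solutions are rescaled to a fixed torus, their mass becomes $M\omega^{n+p}$, which is a constant multiple of $\omega(s)^n(1+O(s^2))$. It therefore takes every value slightly below its threshold value on the half-branch where $\Xi_ns>0$. By Lemma 4.1, the entropy on this half-branch is larger, and the free energy smaller, than that of the corresponding uniform brane. This proves statement 2. Statement 3 follows from the formula for the horizon radius in Theorem 1.1. ∎

Finally, we record a consistency check which plays no part in the proof. For $n=1$, a rough quadrature of (4.6) using the series expansion of $H$ at the horizon gives $\Xi_1\approx0.48$. For the hexagonal lattice this corresponds to $c_1\Xi_1\approx0.149$ and $c_2\Xi_1\approx0.035$. The values obtained from the numerical data in [7] are approximately $0.1488$ and $0.0347$.
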